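\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\title[A short proof of modularity for indefinite theta series]{Differences of Error Functions and a Short Proof of Modularity for Indefinite Theta Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theta series for a lattice of signature $(r,n-r)$ can be made convergent by summing only over a cone cut out by $r$ pairs of hyperplanes. Extending work of Zwegers and of Alexandrov, Banerjee, Manschot, and Pioline, Nazaroglu proved that such a series has a modular completion whose kernel is an alternating sum of $2^r$ generalized error functions. The main difficulty is the convergence of the completed series. We give a short proof of this theorem. The Fourier integral of a generalized error function has $r$ simple poles, and by the fundamental theorem of calculus all of them cancel in the alternating sum. What remains is a Gaussian integral, from which the decay of the kernel and of all its derivatives can be read off. The proof uses no complementary error functions, no Kudla--Millson forms, and no induction on $r$. It works under the weaker good position hypothesis of Funke and Kudla.
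\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Zwegers \cite{Zw} showed that a theta series summed over a suitable cone in a lattice of signature $(1,n-1)$ becomes modular when the two sign functions that define the cone are replaced by error functions. Alexandrov, Banerjee, Manschot, and Pioline \cite{ABMP} introduced generalized error functions $E_r$, settled signature $(2,n-2)$, and proposed the form of the answer in signature $(r,n-r)$. Nazaroglu \cite[Theorem 4.1]{Naz} then proved the general statement under explicit conditions on a Gram matrix. Our purpose is to give a simpler proof of his theorem.

By a criterion of Vign\'eras \cite{Vig}, a kernel yields a modular theta series if it solves a certain differential equation and decays fast enough. The equation is easy to verify. The decay is harder, because the kernel is an alternating sum of $2^r$ functions $E_r$ and is small only through cancellation among them. We know of three earlier ways to exhibit this cancellation for general $r$. Nazaroglu introduces complementary error functions $M_s$ by contour integrals and bounds them by induction. He expands $M_r$ in the functions $E_s$, inverts this expansion with an identity for sign functions proved by a second induction, and regroups the kernel into $3^r$ pieces, each of which requires a hypothesis on a projected system of vectors. Westerholt-Raum \cite{WR} obtains asymptotic estimates from a Euclidean geometric decomposition, and also treats tetrahedral cones and isotropic edges. Funke and Kudla \cite{FK}, following Kudla \cite{Ku} for $r=2$, identify the kernel with the integral of the Kudla--Millson form \cite{KM} over a cube in the symmetric space. They prove this by induction on $r$, using a singular primitive of that form, Stokes' theorem, a formula for the restriction of the primitive to a face, and a recursion for $E_r$ from \cite{Naz}.

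The work of Funke and Kudla is the closest to ours, and we take the cube from it. Our observation is that an integral over the cube can be obtained in one step from the Fourier integral of $E_r$. That integral has denominator $v_1\cdots v_r$. An alternating sum over the vertices of a cube is the integral of a mixed derivative, and here the chain rule shows that the mixed derivative carries the factor $v_1\cdots v_r$. This is equation \eqref{eq:cancel}, and it replaces the decompositions and inductions just described. Apart from calculus and linear algebra we use only Vign\'eras' criterion, in the same role that it has in \cite{Naz}.

Section \ref{sec:vig} fixes notation and recalls that criterion. Section \ref{sec:err} proves everything we need about error functions. The theorem is stated and proved in Section \ref{sec:theta}, and Section \ref{sec:disc} comments on the scope of the argument.

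\section{Theta Series and Vign\'eras' Criterion}\label{sec:vig}

We keep the conventions of \cite{ABMP,Naz}. Let $\Lambda$ be a lattice with an integral symmetric bilinear form $B$ of signature $(r,n-r)$, where $r\geq1$ counts the positive directions, and put $Q(x)=B(x,x)$. We extend $B$ bilinearly to $V=\Lambda\otimes\R$ and to its complexification, and we fix a Euclidean norm $\|\cdot\|$ on $V$. Orthogonality always refers to $B$. Let $\Lambda^*$ be the dual lattice, and let $p\in\Lambda$ satisfy $Q(k)+B(k,p)\in2\Z$ for all $k\in\Lambda$. We write $[r]=\{1,\dots,r\}$ and set $\sign 0=0$.

For $\mu\in\Lambda^*/\Lambda$, $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, $q=e^{2\pi i\tau}$, and $b,c\in V$, the theta series with kernel $\phi$ is
\begin{equation}\label{eq:theta}
\theta_\mu[\phi](\tau,b,c)=\sum_{k\in\Lambda+\mu+p/2}e^{\pi iB(k,p)}\,\phi\bigl(\sqrt{2\tau_2}\,(k+b)\bigr)\,q^{-Q(k+b)/2}\,e^{2\pi iB(c,k+b/2)}.
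\end{equation}
This is $\theta_\mu[\phi,0]$ in \cite{Naz}. Its $k$-th term has absolute value $|\phi(x)|e^{\pi Q(x)/2}$, where $x=\sqrt{2\tau_2}\,(k+b)$. The series therefore converges absolutely and locally uniformly in $(\tau,b,c)$ whenever there are $K,\varepsilon>0$ with
\begin{equation}\label{eq:decay}
|\phi(x)|\,e^{\pi Q(x)/2}\leq K(1+\|x\|)^re^{-\varepsilon\|x\|^2}\qquad(x\in V).
\end{equation}
Holomorphy in $\tau$ and $z=b\tau-c$ refers, as in \cite{Naz}, to the function $\widetilde\theta_\mu[\phi](\tau,z)=e^{\pi iB(b,z)}\theta_\mu[\phi](\tau,b,c)$.

In linear coordinates with $Q(x)=\sum_{j\leq r}x_j^2-\sum_{j>r}x_j^2$, define
\[
\mathcal L=\sum_{j\leq r}\partial_{x_j}^2-\sum_{j>r}\partial_{x_j}^2+2\pi\sum_{j=1}^nx_j\partial_{x_j}.
\]
This operator does not depend on the choice of such coordinates. We need the following special case of Vign\'eras' theorem, stated in the normalization of \cite[Section 2]{ABMP} and \cite[Section 2]{Naz}.

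\begin{thm}[Vign\'eras \cite{Vig}]\label{thm:vig}
Suppose that $\phi\,e^{\pi Q/2}$ is a Schwartz function and that $\mathcal L\phi=0$. Then $\theta_\mu=\theta_\mu[\phi]$ transforms as a vector-valued Jacobi form of weight $(n/2,0)$. Explicitly, for $l\in\Lambda$,
\begin{align*}
\theta_\mu(-1/\tau,c,-b)&=\frac{i^r(-i\tau)^{n/2}}{\sqrt{|\Lambda^*/\Lambda|}}\,e^{\pi iQ(p)/2}\sum_{\nu\in\Lambda^*/\Lambda}e^{2\pi iB(\mu,\nu)}\,\theta_\nu(\tau,b,c),\\
\theta_\mu(\tau+1,b,c+b)&=e^{-\pi iQ(\mu+p/2)}\,\theta_\mu(\tau,b,c),\\
\theta_\mu(\tau,b+l,c)&=(-1)^{B(l,p)}e^{-\pi iB(c,l)}\,\theta_\mu(\tau,b,c),\\
\theta_\mu(\tau,b,c+l)&=(-1)^{B(l,p)}e^{\pi iB(b,l)}\,\theta_\mu(\tau,b,c).
\end{align*}
\end{thm}

\section{Error Functions and Their Differences}\label{sec:err}

For a tuple $C=(c_1,\dots,c_r)$ of vectors in $V$, let $\langle C\rangle$ be its span, and put $Cv=\sum_jv_jc_j$ for $v\in\R^r$. We call $C$ \emph{positive} if its Gram matrix is positive definite. In that case $\langle C\rangle$ is a maximal positive definite subspace, so $\langle C\rangle^\perp$ is negative definite.

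\subsection{A Single Error Function}

\begin{defn}[\cite{ABMP,Naz}]
The $r$-tuple error function of a positive tuple $C$ is
\begin{equation}\label{eq:E}
E_r(C;x)=\int_{\langle C\rangle}e^{-\pi Q(y)}\prod_{j=1}^r\sign B(c_j,x+y)\,\dd y\qquad(x\in V),
\end{equation}
where Lebesgue measure on $\langle C\rangle$ is scaled so that $e^{-\pi Q(y)}$ has integral $1$.
\end{defn}

The next three facts are known from \cite{ABMP,Naz}, and we include their proofs. Put
\[
F_x(w)=e^{-\pi Q(w)+2\pi iB(w,x)},\qquad
\Omega_\delta=\{v\in\R^r:\ \delta<|v_j|<1/\delta\text{ for all }j\}.
\]

\begin{prop}\label{prop:E}
Let $C$ be positive.
\begin{enumerate}[label=(\alph*)]
\item We have $|E_r(C;x)|\leq1$. If no $B(c_j,x)$ vanishes, then $E_r(C;sx)$ tends to $\prod_j\sign B(c_j,x)$ as $s\to+\infty$.
\item The function $E_r(C;x)$ is smooth in $x$ and is annihilated by $\mathcal L$.
\item For every $x\in V$,
\begin{equation}\label{eq:fourier}
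E_r(C;x)=\frac1{(\pi i)^r}\lim_{\delta\to0^+}\int_{\Omega_\delta}\frac{F_x(Cv)}{v_1\cdots v_r}\,\dd v.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(a) The bound is clear, and the limit follows by dominated convergence.

(b) Identify $\langle C\rangle$ with $\R^r$ by an orthonormal basis, and let $u$ be the orthogonal projection of $x$ to this subspace. Then $E_r(C;x)=\int h(y)g(y)\,\dd y$, where $h(y)=\prod_j\sign B(c_j,y)$ and $g(y)=e^{-\pi|y-u|^2}$. This is a smooth function of $u$ alone, and
\[
(\partial_u\cdot\partial_u+2\pi u\cdot\partial_u)\,g=\bigl(4\pi^2\,y\cdot(y-u)-2\pi r\bigr)g=-2\pi\,\frac{\dd}{\dd s}\Big|_{s=1}s^rg(sy).
\]
Since $h$ is invariant under positive scalings, $\int h(y)\,s^rg(sy)\,\dd y$ does not depend on $s>0$. Hence $\mathcal LE_r=0$.

(c) For $a\in\R$ and $0<\delta<1$, the Dirichlet integral
\[
\frac1{\pi i}\int_{\delta<|\xi|<1/\delta}e^{2\pi ia\xi}\,\frac{\dd\xi}{\xi}=\frac2\pi\int_\delta^{1/\delta}\frac{\sin(2\pi a\xi)}{\xi}\,\dd\xi
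\]
is bounded uniformly in $a$ and $\delta$, and it tends to $\sign a$ as $\delta\to0^+$. Substitute it for each sign in \eqref{eq:E}. Dominated convergence and Fubini's theorem give \eqref{eq:fourier}, because
\[
\int_{\langle C\rangle}e^{-\pi Q(y)}e^{2\pi iB(Cv,x+y)}\,\dd y=F_x(Cv).\qedhere
\]
\end{proof}

\subsection{Alternating Sums over a Cube}

Let $C=(c_1,\dots,c_r)$ and $C'=(c'_1,\dots,c'_r)$ be two tuples in $V$. For $t\in[0,1]^r$, let $C_t$ be the tuple with $j$-th entry
\[
t_jc_j+(1-t_j)c'_j.
\]
The vertices of this cube are the tuples $C^P$, $P\subseteq[r]$, whose $j$-th entry is $c_j$ for $j\in P$ and $c'_j$ for $j\notin P$.

\begin{defn}[\cite{FK}]
The pair $(C,C')$ is in \emph{good position} if $C_t$ is positive for all $t\in[0,1]^r$.
\end{defn}

For such a pair, let $x_t$ denote the orthogonal projection of $x$ to $\langle C_t\rangle$. It is linear in $x$ and continuous in $t$. Define
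\begin{equation}\label{eq:phihat}
\wh\phi_r(x)=\frac1{2^r}\sum_{P\subseteq[r]}(-1)^{r-|P|}E_r(C^P;x).
\end{equation}
The following proposition is the main step of the proof.

\begin{prop}\label{prop:key}
If $(C,C')$ is in good position, then
\begin{equation}\label{eq:key}
\wh\phi_r(x)=\int_{[0,1]^r}R_t(x)\,e^{-\pi Q(x_t)}\,\dd t\qquad(x\in V),
\end{equation}
where $R_t$ is a polynomial of degree at most $r$ whose coefficients are continuous in $t$.
\end{prop}

\begin{proof}
Let $\mathcal D$ be the product of the $r$ directional derivatives along the vectors $c_j-c'_j$, acting on functions of $w\in V$. The derivative $\partial_{t_j}(C_tv)=v_j(c_j-c'_j)$ does not depend on $t$. So the fundamental theorem of calculus and the chain rule give
\begin{equation}\label{eq:cancel}
\begin{split}
\sum_{P\subseteq[r]}(-1)^{r-|P|}F_x(C^Pv)&=\int_{[0,1]^r}\partial_{t_1}\cdots\partial_{t_r}\bigl[F_x(C_tv)\bigr]\,\dd t\\
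&=v_1\cdots v_r\int_{[0,1]^r}(\mathcal DF_x)(C_tv)\,\dd t.
\end{split}
\end{equation}
The factor $v_1\cdots v_r$ cancels the denominator in \eqref{eq:fourier}.

Since $F_x(w)=e^{-\pi Q(x)}e^{-\pi Q(w-ix)}$, we have $\mathcal DF_x(w)=H(w-ix)F_x(w)$, where $H=e^{\pi Q}\,\mathcal D\,e^{-\pi Q}$ is a polynomial of degree at most $r$. By good position and compactness, $Q(C_tv)\geq\kappa|v|^2$ for some $\kappa>0$ independent of $t$. Thus $(\mathcal DF_x)(C_tv)$ is integrable over $[0,1]^r\times\R^r$, and letting $\delta\to0^+$ gives
\[
\wh\phi_r(x)=\frac1{(2\pi i)^r}\int_{[0,1]^r}\int_{\R^r}H(C_tv-ix)\,F_x(C_tv)\,\dd v\,\dd t.
\]

The inner integral is Gaussian. As $B(C_tv,x)=B(C_tv,x_t)$, we have
\[
F_x(C_tv)=e^{-\pi Q(x_t)}e^{-\pi Q(C_tv-ix_t)}.
\]
Write $x_t=C_ta$ with $a\in\R^r$ and shift $v$ to $v+ia$, as we may for a polynomial times a Gaussian. This yields \eqref{eq:key} with
\[
R_t(x)=\frac1{(2\pi i)^r}\int_{\R^r}H\bigl(C_tv-i(x-x_t)\bigr)\,e^{-\pi Q(C_tv)}\,\dd v.
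\]
This is a polynomial in $x$ of degree at most $r$, and its coefficients are continuous in $t$ by dominated convergence.
\end{proof}

\begin{rem}
A formula of the shape \eqref{eq:key} also follows from the evaluation of Kudla--Millson integrals in \cite{FK}. What we believe to be new is its derivation from \eqref{eq:cancel}. The general idea of simplifying a Gaussian orthant integral by differentiating in its parameters is classical; see Plackett \cite{Pl}.
\end{rem}

\section{Convergence and Modular Completion}\label{sec:theta}

The kernel of the holomorphic series is
\[
\phi_r(x)=\frac1{2^r}\prod_{j=1}^r\bigl[\sign B(c_j,x)-\sign B(c'_j,x)\bigr].
\]
Expanding this product and replacing each product of $r$ signs by the corresponding error function gives $\wh\phi_r$.\footnote{In \cite{Naz} the sign in \eqref{eq:phihat} is written $(-1)^{|P|}$. The overall factor $(-1)^r$ affects neither convergence nor modularity. With our choice the kernel is asymptotic to $\phi_r$ for odd as well as even $r$.} By the \emph{walls} we mean the loci $B(k+b,c_j)=0$ and $B(k+b,c'_j)=0$, for $j\in[r]$ and $k\in\Lambda+\mu+p/2$.

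We now recall Nazaroglu's hypotheses. Let $G$ be the Gram matrix of $(c_1,c'_1,\dots,c_r,c'_r)$ and let $\Delta=\det G$. Let $D_{j,j'}$ be the cofactor of $G$ in the row of $c_j$ and the column of $c'_j$. Let $M$ be the cofactor matrix with the entries $D_{j,j'}$ and $D_{j',j}$ replaced by zero for every $j$. The hypotheses are:
\begin{enumerate}[label=(N\arabic*)]
\item every $C^P$ is positive;
\item $(-1)^r\Delta>0$, and $(-1)^rD_{j,j'}\geq0$ for all $j$;
\item $(-1)^rM$ is negative definite.
\end{enumerate}
For the completed series, \cite{Naz} also imposes these conditions on a family of orthogonal projections of $(C,C')$. We will not need that assumption. The next lemma is noted in \cite[Remark 1.1]{FK}. The identity in its proof is a form of the one used in \cite{Zw,ABMP,Naz}.

\begin{lem}\label{lem:good}
If (N1)--(N3) hold, then $(C,C')$ is in good position.
\end{lem}

\begin{proof}
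The span $U$ of the $2r$ vectors is nondegenerate because $\Delta\neq0$. Its complement $U^\perp$ lies in $\langle C\rangle^\perp$ and so is negative definite. For $x\in V$, let $x^\perp$ be the projection of $x$ to $U^\perp$, and let $X\in\R^{2r}$ be the column with entries $B(c_1,x),B(c'_1,x),\dots,B(c'_r,x)$. The cofactor matrix of $G$ is $\Delta G^{-1}$, so
\begin{align*}
Q(x)&=Q(x^\perp)+X^TG^{-1}X\\
&=Q(x^\perp)+\frac{X^TMX}{\Delta}+2\sum_{j=1}^r\frac{D_{j,j'}}{\Delta}\,B(c_j,x)B(c'_j,x).
\end{align*}
If $x\neq0$, then $x^\perp$ and $X$ are not both zero, and the first two terms of the last line have a negative sum. If moreover $x\in\langle C_t\rangle^\perp$, then a convex combination of $B(c_j,x)$ and $B(c'_j,x)$ vanishes for each $j$. Hence $B(c_j,x)B(c'_j,x)\leq0$ for each $j$, and so $Q(x)<0$.

Thus $\langle C_t\rangle^\perp$ is negative definite. Its dimension is at least $n-r$, so it is a maximal negative definite subspace. Therefore $\langle C_t\rangle$ is positive definite of dimension $r$.
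\end{proof}

In view of the lemma, the following statement contains \cite[Theorem 4.1]{Naz}.

\begin{thm}\label{thm:main}
Suppose that $(C,C')$ satisfies (N1)--(N3) or, more generally, is in good position.
\begin{enumerate}[label=(\alph*)]
\item The series $\theta_\mu[\phi_r]$ converges absolutely and locally uniformly. It is holomorphic in $\tau$ and $z$ on every open set that avoids the walls.
\item The series $\theta_\mu[\wh\phi_r]$ converges absolutely and locally uniformly, and it transforms as a vector-valued Jacobi form of weight $(n/2,0)$.
\item The second series is a completion of the first: as $s\to+\infty$, we have $\wh\phi_r(sx)\to\phi_r(x)$ whenever no $B(c_j,x)$ or $B(c'_j,x)$ vanishes, and off the walls
\[
\theta_\mu\bigl[\wh\phi_r(s\,\cdot\,)\bigr](\tau,b,c)\longrightarrow\theta_\mu[\phi_r](\tau,b,c).
\]
\end{enumerate}
\end{thm}

\begin{proof}
As in \cite{Ku}, consider Siegel's majorants
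\[
Q_t(x)=Q(x_t)-Q(x-x_t)=2Q(x_t)-Q(x).
\]
These forms are positive definite and continuous in $t\in[0,1]^r$. Hence there is $\varepsilon>0$ with $\frac\pi2Q_t(x)\geq\varepsilon\|x\|^2$ for all $t$ and $x$. In terms of $m(x)=\min_tQ(x_t)$, this says that
\begin{equation}\label{eq:major}
e^{-\pi m(x)}\,e^{\pi Q(x)/2}\leq e^{-\varepsilon\|x\|^2}.
\end{equation}

(a) If $\phi_r(x)\neq0$, then for each $j$ some convex combination of $B(c_j,x)$ and $B(c'_j,x)$ vanishes. So $x_t=0$ for some $t$, and $m(x)=0$. It follows that $|\phi_r|\leq e^{-\pi m}$ everywhere, and \eqref{eq:major} gives \eqref{eq:decay}. Moreover
\[
\widetilde\theta_\mu[\phi_r](\tau,z)=\sum_{k\in\Lambda+\mu+p/2}e^{\pi iB(k,p)}\,\phi_r(k+b)\,q^{-Q(k)/2}\,e^{-2\pi iB(k,z)}.
\]
On an open set avoiding the walls each $\phi_r(k+b)$ is locally constant, so this is a locally uniformly convergent sum of holomorphic functions.

(b) By Proposition \ref{prop:key},
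\[
\wh\phi_r(x)\,e^{\pi Q(x)/2}=\int_{[0,1]^r}R_t(x)\,e^{-\pi Q_t(x)/2}\,\dd t.
\]
The integrand and each of its $x$-derivatives are bounded, uniformly in $t$, by a polynomial in $\|x\|$ times $e^{-\varepsilon\|x\|^2}$. So the left side is a Schwartz function, and \eqref{eq:decay} holds for $\wh\phi_r$. Also $\mathcal L\wh\phi_r=0$ by Proposition \ref{prop:E}(b). Theorem \ref{thm:vig} now applies.

(c) The limit of the kernels follows from Proposition \ref{prop:E}(a). To take it inside the series, it suffices that $\wh\phi_r(s\,\cdot\,)$ satisfy \eqref{eq:decay} with constants independent of $s\geq1$. If $m(x)\leq1$, then $|\wh\phi_r(sx)|\leq1\leq e^\pi e^{-\pi m(x)}$. If $m(x)\geq1$, then \eqref{eq:key} gives, with a constant $K_0$,
\[
|\wh\phi_r(sx)|\leq K_0\,s^r(1+\|x\|)^re^{-\pi s^2m(x)}\leq K_0\,s^re^{-\pi(s^2-1)}\,(1+\|x\|)^re^{-\pi m(x)}.
\]
Since $s^re^{-\pi(s^2-1)}$ is bounded, \eqref{eq:major} gives the required estimate in both cases.
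\end{proof}

Good position can often be checked without computing cofactors.

\begin{exa}
Let $r\geq2$, and let $\Lambda$ have basis $e_1,\dots,e_r,f_1,\dots,f_r$. Give the $e_j$ the Gram matrix of the root lattice $A_r$, and set $B(e_j,f_k)=-\delta_{jk}$ and $B(f_j,f_k)=0$. The signature is $(r,r)$. Take $c_j=e_j$ and $c'_j=e_j-f_{j+1}$, with $f_{r+1}=f_1$. For $r=4$ this is the example in \cite{Naz}. We have
\[
Q(C_tv)=\sum_{j=1}^{r-1}\bigl(v_j^2-2t_jv_jv_{j+1}+v_{j+1}^2\bigr)+\bigl(v_r^2+2(1-t_r)v_rv_1+v_1^2\bigr).
\]
Each bracket is nonnegative. If all of them vanish, then $v_1=\dots=v_r=-v_1$, so $v=0$. Theorem \ref{thm:main} therefore applies for every $r\geq2$.
\end{exa}

\section{Discussion}\label{sec:disc}

Our contribution is the proof and not the range of validity, since the sufficiency of good position is due to Funke and Kudla \cite{FK}. The argument is short because it never splits the smooth kernel $\wh\phi_r$ into discontinuous pieces. There are then no jumps to cancel and no faces to treat separately, and the bounds on derivatives that Vign\'eras' criterion requires come from the same formula as the bound on the kernel.

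The earlier approaches give further information that Theorem \ref{thm:main} does not need and that we have not rederived. This includes the theory of the functions $M_r$ in \cite{Naz} and the interpretation of $\phi_r$ as an intersection number in \cite{FK}. Like \cite{Naz}, we have excluded null vectors. If they are allowed, the lower bounds $\kappa$ and $\varepsilon$ are lost at the boundary of the cube, and rationality conditions enter as in \cite{Zw,WR}. It would be interesting to know whether \eqref{eq:key} also shortens the analysis of that case.

\begin{thebibliography}{9}

\bibitem{ABMP}
S.~Alexandrov, S.~Banerjee, J.~Manschot, and B.~Pioline, \emph{Indefinite theta series and generalized error functions}, Selecta Math. (N.S.) \textbf{24} (2018), 3927--3972; arXiv:1606.05495.

\bibitem{FK}
J.~Funke and S.~Kudla, \emph{Theta integrals and generalized error functions, II}, arXiv:1708.02969 (our references are to this version). See also \emph{On some incomplete theta integrals}, Compos. Math. \textbf{155} (2019), 1711--1746.

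\bibitem{Ku}
S.~Kudla, \emph{Theta integrals and generalized error functions}, Manuscripta Math. \textbf{155} (2018), 303--333; arXiv:1608.03534.

\bibitem{KM}
S.~Kudla and J.~Millson, \emph{The theta correspondence and harmonic forms. I}, Math. Ann. \textbf{274} (1986), 353--378.

\bibitem{Naz}
C.~Nazaroglu, \emph{$r$-tuple error functions and indefinite theta series of higher-depth}, Commun. Number Theory Phys. \textbf{12} (2018), 581--608; arXiv:1609.01224.

\bibitem{Pl}
R.~L.~Plackett, \emph{A reduction formula for normal multivariate integrals}, Biometrika \textbf{41} (1954), 351--360.

\bibitem{Vig}
M.-F.~Vign\'eras, \emph{S\'eries th\^eta des formes quadratiques ind\'efinies}, Modular Functions of One Variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977, 227--239.

\bibitem{WR}
M.~Westerholt-Raum, \emph{Indefinite theta series on cones}, arXiv:1608.08874.

\bibitem{Zw}
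S.~Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002.

\end{thebibliography}

\end{document}
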